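\documentclass[fleqn, 12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bi}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Har}{\operatorname{Har}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{clm}{Claim}

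\begin{document}

\title{Smoothing Cohomology of Singular Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every equidimensional complex projective variety cohomology groups that satisfy Poincar\'e duality, the Lefschetz theorems and the Hodge-Riemann relations, and that extend intersection space cohomology from isolated weighted homogeneous complete intersection singularities to singularities of any depth.
They compute the unipotent part of the cohomology of every smoothing whose total space is a rational homology manifold.
We next prove that the Betti numbers of this part depend only on the homeomorphism type of the singular fiber, provided its singularities are weighted homogeneous, or have dimension at most one and semisimple monodromy.
We conclude by showing that no theory computes the cohomology of all smoothings, even for hypersurface singularities: a Calabi-Yau threefold singular along two rational curves has smoothings with Hodge numbers $(4,64)$ and $(5,65)$.
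\end{abstract}
\maketitle

\section{Introduction}

A singular variety can be made smooth by resolving it or, sometimes, by deforming it.
Intersection cohomology is adapted to the first operation.
It is defined for all projective varieties and has the K\"ahler package.
It is a summand of the cohomology of any resolution, and is the whole cohomology of a small one.
It is also a homeomorphism invariant, so the Betti numbers of a small resolution depend only on the topology of the singular variety \cite{GM1}, \cite{BBD}, \cite{Sa1}.
Geske \cite{Ge} begins by asking whether some theory with duality is adapted to the second operation.

The candidate has been the cohomology $HI^*$ of Banagl's intersection spaces \cite{Ba}.
For a projective hypersurface with an isolated singularity, Banagl and Maxim \cite{BM} showed that $HI^*$ agrees below the top degree with the cohomology of a smoothing exactly when the local monodromy is trivial.
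Banagl, Budur and Maxim \cite{BBM} realized it as a self-dual summand of the nearby cycles when that monodromy is semisimple for the eigenvalue $1$.
For deeper singularities, the construction of \cite{AF} can be obstructed.
The algebraic intersection spaces of \cite{Ge} always exist, but their relation to smoothings is left open there.

We define the \bi{smoothing cohomology} $HS^*(X)$ of any equidimensional variety $X \subset \PP^N$, smoothable or not, and prove the following.
\begin{enumerate}[(i)]
\item $HS^*(X)$ has a pure Hodge structure and satisfies Poincar\'e duality, weak and hard Lefschetz, and the Hodge-Riemann relations (Theorem \ref{package}).
For isolated weighted homogeneous complete intersection singularities it agrees with $HI^*(X)$ outside the extreme degrees (Proposition \ref{compare}).
\item Suppose $X$ is a fiber of a flat, generically smooth family over a smooth base, with total space a rational homology manifold.
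Then $HS^*(X)$ gives a direct summand of the weight graded limit cohomology (Theorem \ref{summand}).
This applies to all projective complete intersections.
\item If the base is a curve, that summand is the generalized $1$-eigenspace of the monodromy (Theorem \ref{stable}).
So for unipotent monodromy:
\begin{align*}
h^{p,q}(HS^*(X)) = h^{p,q}(X_t).
\end{align*}
\item The Betti numbers in (iii) depend only on the \textit{homeomorphism type} of $X$, if $X$ is locally weighted homogeneous, or has a singular set of dimension at most one and satisfies the semisimplicity condition of \cite{BBM} (Theorem \ref{topological}).
\item No theory satisfies (iii) without a condition on the total space.
There is a Calabi-Yau threefold with \textit{hypersurface} singularities that has smoothings with $b_2 = 4$ and with $b_2 = 5$ (Theorem \ref{CY}).
In every dimension, we find all linear combinations of Hodge numbers that a $k$-Du Bois local complete intersection fiber determines (Theorem \ref{classify}).
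\end{enumerate}
Like those of \cite{Ge}, our groups are not constructed as the cohomology of a space, and we do not give them a cup product.
Their definition uses the hyperplane class.

Our tools are Saito's theory \cite{Sa1}, \cite{Sa2} and the Laplacian of Guill\'en and Navarro Aznar \cite{GN}.
The closest work to (ii) and (iii) is that of Kerr and Laza \cite{KL}, who derive Clemens-Schmid sequences from the decomposition theorem.
We use their filtration in Lemma \ref{filtration}, and the numerical Corollary \ref{formula} also follows from their sequence.
As for (iv), the weight filtration is not a topological invariant in general \cite{SS}.
Invariance results are known for normal crossings \cite{Mc}, for the first step of the filtration \cite{We}, and for certain surfaces \cite{He}.
The idea that pointwise purity turns a weight filtration into a radical filtration comes from representation theory \cite{BB}.
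As for (v), smoothings with different Betti numbers are classical for singularities that are \textit{not} complete intersections \cite{Pi}.
Our use of a jumping projective bundle follows Gross \cite{Gr}, who obtained obstructed Calabi-Yau varieties in this way.

Section \ref{Motivation} explains the shape of the definition, and Section \ref{Preliminary} gathers the results we quote along with some general lemmas.
Section \ref{Local} filters the constant sheaf and gives conditions under which the filtration is topological.
Section \ref{Global} defines $HS^*$, and Section \ref{Stability} compares it with smoothings.
Sections \ref{Example} and \ref{Numbers} prove (v), and need from the earlier sections only the definition of a smoothing.

\section{Motivation}\label{Motivation}

A pinched torus has a single class in $H^1$, of weight $0$, and its smoothing has two.
Banagl's construction supplies the missing one by doubling: for isolated singularities, each middle degree class that dies in intersection cohomology acquires a dual partner.

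Doubling does not suffice in greater depth.
When K3 surfaces degenerate to a normal crossing surface $X$ whose dual complex is a sphere, $H^2(X)$ has one class of weight $0$, and it sits at the bottom of a Jordan block of size \textit{three}.
In general a class of degree $k$ and weight $k-j$ should be counted $j+1$ times.

Not every class should be counted, however.
Some vanish in the smoothing, and counting them would destroy duality.
We will recognize the right ones without reference to a smoothing, as those that fit into complete Lefschetz strings centered at the middle degree.
To obtain a topological statement we must also recognize the integer $j$ without Hodge theory.
Under our hypotheses it is the depth of the class in the radical filtration of the perverse sheaf $\Q_X[n]$.

\section{Preliminary Results}\label{Preliminary}

Varieties are complex, reduced and possibly reducible.
Coefficients are rational.
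A \bi{smoothing} of a projective variety $X$ is a flat morphism $\pi: \calX \rightarrow S$ to a smooth pointed curve $(S,0)$, with $\calX$ closed in some $\PP^N \times S$, whose fiber over $0$ is $X$ and whose other fibers $X_t$ are smooth.
We write $H^k_{\lim}$ for $H^k(X_t)$ with its limit mixed Hodge structure, $T$ for the monodromy, and $H^k_{\lim,1}$ for the generalized $1$-eigenspace of $T$.

\subsection{Lefschetz Structures}

Fix $n$.
A \bi{Lefschetz structure of type $j$} is a finite dimensional graded space $M$, with $M^k$ a polarizable Hodge structure of weight $k-j$, together with morphisms $L: M^k \rightarrow M^{k+2}(1)$ such that each $L^i: M^{n-i} \rightarrow M^{n+i}(i)$ is bijective.
Then $L$ extends to an action of $\mathfrak{sl}_2$, with lowering operator $\Lambda$, and $M = \bigoplus_a L^a \Prim M$, where $\Prim^k M = \ker L^{n-k+1}$ for $k \leq n$.
A \bi{polarization} is a perfect pairing $M^k \otimes M^{2n-k} \rightarrow \Q(j-n)$ for which $L$ is self-adjoint and the Hodge-Riemann relations hold: the form $(x, L^{n-k}y)$, with the usual sign, polarizes $\Prim^k M$.

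A graded map that commutes with $L$ preserves primitive parts.
So Lefschetz structures of type $j$ form a semisimple abelian category.
The substructures of $M$ are the subspaces generated under $L$ by graded Hodge substructures of $\Prim M$, and each inherits any polarization of $M$.

Suppose $Z \subset M$ is a graded Hodge substructure with $LZ \subset Z$.
We denote by $Z^\flat$ the substructure generated by $Z \cap \Prim M$, and by $Z^\sharp$ the one generated by the primitive components of all elements of $Z$.
They are the largest Lefschetz substructure contained in $Z$ and the smallest containing it.
As subspaces, they do not depend on the Hodge structure.

\subsection{Mixed Hodge Modules}

We use the following results of Saito.
\begin{enumerate}[(H1)]
\item $\Q_X$ has weights $\leq 0$.
Pullback preserves upper bounds on weights, and direct image preserves lower bounds.
Up to shift, the weight filtration commutes with smooth pullback and with restriction to a general hyperplane section.
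The perverse sheaf underlying a pure Hodge module is semisimple.
See \cite[Sections 2 and 4]{Sa2}.
\item If $P$ is a pure Hodge module of weight $n-j$ on a projective variety $X$ with ample class $L$, then the groups $H^{k-n}(X;P)$ form a Lefschetz structure of type $j$, which is polarized by any polarization of $P$ \cite[5.3.1]{Sa1}.
\item If $\pi$ is projective and $P$ is pure, then $R\pi_*P \cong \bigoplus_i A^i[-i]$, where the $A^i = {}^p\calH^i(R\pi_*P)$ are pure.
A relatively ample class gives isomorphisms $L^i: A^{-i} \rightarrow A^i(i)$ \cite[5.3.1]{Sa1}.
\item Let $\pi: \calX \rightarrow S$ be flat, projective and generically smooth over a smooth curve, with $\calX$ a rational homology manifold of dimension $n+1$, and let $X$ be a reduced fiber.
Let $\Psi$ be the unipotent part of the perverse nearby cycles of $\Q_\calX[n+1] = IC_\calX$, and $N$ the logarithm of its monodromy.
Then $H^{k-n}(X;\Psi) = H^k_{\lim,1}$.
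The weight filtration of $\Psi$ is the monodromy filtration centered at $n$, and that of $H^k_{\lim,1}$ is the monodromy filtration centered at $k$.
Because $can$ is surjective and $Var$ is injective for an intersection complex, specialization identifies $\Q_X[n]$ with $\ker N$.
See \cite[5.1, 5.3.4]{Sa1}.
\end{enumerate}

In the setting of (H4), the first page of the weight spectral sequence is:
\begin{align*}
V^k_b = H^{k-n}(X; \Gr^W_{n+b}\Psi), \qquad d: V^k_b \rightarrow V^{k+1}_{b-1}.
\end{align*}
The group $V^k_b$ is pure of weight $k+b$, and the cohomology of $d$ there is $\Gr^W_{k+b}H^k_{\lim,1}$.
The operators $L$, $N$ and $d$ commute.
The first two extend to an action of $\mathfrak{g} = \mathfrak{sl}_2 \times \mathfrak{sl}_2$, with weights $(k-n,b)$ and opposite operators $\Lambda$ and $N^+$.
We need one more fact, from \cite[4.2 and the proof of 5.3.4]{Sa1}.
\begin{enumerate}[(H1)]
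\setcounter{enumi}{4}
\item $V$ is polarized.
That is, it has a pairing for which $d$ is self-adjoint up to sign, and $\langle x, Cw\bar{y}\rangle$ is, up to a sign on each $V^k_b$, an inner product making the bigrading orthogonal.
Here $C$ is the Weil operator and $w$ is the Weyl element of $SL_2 \times SL_2$.
\end{enumerate}

\begin{lem}\label{harmonic}
Set $d' = [N^+,[\Lambda,d]]$ and $\square = dd'+d'd$.
Then $\square$ is a morphism of Hodge structures that commutes with $d$ and $\mathfrak{g}$.
With $\Har = \ker \square$ and $\calA = \im \square$ we have:
\begin{align*}
V = \Har \oplus \calA, \qquad d\Har = 0, \qquad \calA \cap \ker d = \im d.
\end{align*}
\end{lem}
\begin{proof}
This is the argument of \cite[4.5]{GN}; we recall it because we will need $d'$ itself.
We may assume $d \neq 0$.
Since $d$ has weight $(1,-1)$ and commutes with $L$ and $N$, it generates a representation $U \cong \Q^2 \otimes \Q^2$ of $\mathfrak{g}$ inside $\operatorname{End} V$.
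The anticommutator is a $\mathfrak{g}$-map:
\begin{align*}
\Sym^2 U \cong (\Sym^2\Q^2 \otimes \Sym^2\Q^2) \oplus \Q \longrightarrow \operatorname{End} V.
\end{align*}
It kills the first summand, which is irreducible and contains the square of $d$.
So $\square$ commutes with $\mathfrak{g}$.
It commutes with $d$ because $d^2=0$, and it is built from morphisms of Hodge structures whose twists cancel.

The element $w^{-1}dw \in U$ has weight $(-1,1)$, so it is a nonzero multiple of $d'$.
By (H5), the adjoint $d^*$ is therefore a nonzero multiple of $d'$ on each $V^k_b$.
Consider the orthogonal decomposition $V = (\ker d \cap \ker d^*) \oplus \im d \oplus \im d^*$.
The operator $\square$ vanishes on the first summand and is an automorphism of each of the others.
\end{proof}

\subsection{Perverse Sheaves and Homeomorphisms}

The \bi{radical} $\rad F$ of a perverse sheaf is its smallest subobject with semisimple quotient.
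It is defined in the category of algebraically constructible sheaves, which a homeomorphism need not preserve.
The next lemma removes this difficulty, by a variant of the canonical filtration of \cite{GM1}.

\begin{lem}\label{homeo}
Let $h: X \rightarrow X'$ be a homeomorphism of projective varieties of dimension $n$.
Then $h^*$ carries ${}^p\calH^0(\Q_{X'}[n])$ and its radical filtration to ${}^p\calH^0(\Q_X[n])$ and its radical filtration.
\end{lem}
\begin{proof}
We construct subvarieties $X = X_0 \supset X_1 \supset \cdots$, each preserved by all homeomorphisms between open subsets of $X$.
Suppose $X_a$ has been constructed, and has topological dimension $2d$.
Let $S_a$ be the set of points of $X_a$ having a neighborhood in $X$ of the form $\R^{2d} \times Y$, in which each $X_b$ with $b \leq a$ has the form $\R^{2d} \times Y_b$, and $Y_a$ is a point.
Put $X_{a+1} = X_a - S_a$.
This set is closed and is preserved by local homeomorphisms.

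Fix an algebraic Whitney stratification of $X$ with connected strata.
Local topological triviality shows that $X_{a+1}$ is a union of strata, hence a subvariety.
It also shows that $S_a$ contains every $d$-dimensional stratum of $X_a$.
So the construction terminates.
It used only the topology of $X$.

Let $D_{top}(X)$ consist of the bounded complexes whose cohomology sheaves are local systems of finite rank on each $S_a$.
These complexes are algebraically constructible.
The product neighborhoods show that the condition is preserved by direct image from $X-X_a$ to $X-X_{a+1}$.
Gluing \cite[1.4, 2.1]{BBD} therefore gives $D_{top}(X)$ a middle perversity $t$-structure, which $h^*$ respects.
Its heart has finite length.
The simple objects are the intermediate extensions of the sheaves $\calL[d]$, with $\calL$ an irreducible local system on a connected component of some $S_a$.

Such a component is both a variety and a topological manifold of dimension $2d$.
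So $\calL[d]$ is perverse in the algebraic sense, and is the intermediate extension of its restriction to the regular locus.
That locus has complement of real codimension at least two, so it is connected and its fundamental group surjects onto that of the component.
Hence $\calL[d]$ is simple in the algebraic sense.

It follows that $D_{top}(X) \subset D^b_c(X)$ is $t$-exact and preserves simple objects.
The heart of $D_{top}(X)$ is closed under extensions, so by the Jordan-H\"older theorem it is closed under subquotients.
Both ${}^p\calH^0(\Q_X[n])$ and its radical filtration can thus be computed in $D_{top}(X)$.
\end{proof}

\section{Local Construction}\label{Local}

\subsection{Denotations and Assumptions}

In this section $X$ is a variety of pure dimension $n \geq 1$.
The complex $\Q_X[n]$ lies in perverse degrees $\leq 0$.
For $j \geq 0$ we set:
\begin{align*}
K = {}^p\calH^0(\Q_X[n]), \qquad K_j = W_{n-j}K, \qquad P_j = K_j/K_{j+1}.
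\end{align*}
Then $K_0 = K$ and $P_0 = IC_X$ \cite[4.5]{Sa2}, and $K_1$ is supported on the singular set.
If $X$ is a local complete intersection, then $K = \Q_X[n]$.
We say that $X$ has \bi{radical weights} if $K_j = \rad^j K$ for all $j$.

We call $X$ \bi{locally weighted homogeneous} if each of its analytic germs is isomorphic to the germ at the origin of an affine variety defined by weighted homogeneous polynomials, for some positive weights.
Normal crossing, toric, quotient and generic determinantal singularities are examples.

\subsection{Weights and Radicals}

Let $Y \subset X$ be an irreducible subvariety of dimension $d$, and $y$ a general point of $Y$.
A complex in perverse degrees $\leq 0$ has no stalk cohomology at $y$ above degree $-d$.
So $F \mapsto \calH^{-d}(F)_y$ is right exact on perverse sheaves, and $\calH^{-d}(\Q_X[n])_y$ surjects onto $\calH^{-d}(K)_y$.
In particular:
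\begin{align}\label{vanish}
\calH^{-d}(K)_y = 0 \quad \mbox{if } d<n.
\end{align}

\begin{lem}\label{criterion}
Suppose that $\calH^{-d}(K_{j+1})_y \rightarrow \calH^{-d}(K_j)_y$ vanishes for every $j \geq 1$ and every $Y$ with $d<n$.
Then $X$ has radical weights.
\end{lem}
\begin{proof}
The map also vanishes for $d=n$, where its source is zero, and for $j=0$, by \eqref{vanish}.
Since $P_j$ is semisimple, $\rad K_j \subset K_{j+1}$.
If the inclusion were strict, some map from $K_j$ to a simple perverse sheaf $F$ would be surjective on $K_{j+1}$.
Let $Y$ be the support of $F$.
Then $\calH^{-d}(K_{j+1})_y$ would surject onto $\calH^{-d}(F)_y \neq 0$ through $\calH^{-d}(K_j)_y$, a contradiction.
\end{proof}

\begin{prop}\label{conical}
A locally weighted homogeneous variety has radical weights.
\end{prop}
\begin{proof}
We first show that $\calH^i(P_a)_x$ is pure of weight $n-a+i$ at every point $x$.
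Analytically isomorphic germs have a common \'etale neighborhood \cite[Corollary 2.6]{Ar}.
So we may assume $x$ is the vertex of an affine variety $X$ with a contracting $\C^*$-action.
The $P_a$ are equivariant, because their formation commutes with smooth pullback.
The contraction then gives $H^i(X;P_a) \cong \calH^i(P_a)_x$, as in \cite{Sp}.
By (H1) the left side has weights $\geq n-a+i$ and the right side has weights $\leq n-a+i$.

Now take $Y$ with $d<n$.
By \eqref{vanish}, the group $\calH^{-d}(K_j)_y$ is a quotient of $\calH^{-d-1}(K/K_j)_y$.
The sheaf $K/K_j$ is an extension of the $P_a$ with $a \leq j-1$, so both groups have weights $\geq n-j-d$.
But $\calH^{-d}(K_{j+1})_y$ has weights $\leq n-j-1-d$.
Apply Lemma \ref{criterion}.
\end{proof}

When the singular set is small, a condition on the monodromy can replace homogeneity.

\begin{prop}\label{curve}
Suppose $X$ has a singular set of dimension at most one, and a smoothing whose total space is a rational homology manifold.
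Suppose the monodromy on the cohomology of each Milnor fiber is semisimple for the eigenvalue $1$.
Then $X$ has radical weights.
\end{prop}
\begin{proof}
We omit Tate twists.
By (H4) we have $K = \Q_X[n] = \ker N$.
Put $\Phi_j = N^j\Psi$.
The monodromy filtration induces $K_j = K \cap \Phi_j$, so there are exact sequences:
\begin{align*}
0 \rightarrow K_j \rightarrow \Phi_j \xrightarrow{N} \Phi_{j+1} \rightarrow 0.
\end{align*}
By hypothesis $N$ kills the cohomology sheaves of $\Psi$.
It therefore kills their quotients $\calH^{-1}(\Phi_1)$ and $\calH^0(\Phi_1)$.
Away from finitely many points, $\Phi_1$ is a local system on a curve, placed in degree $-1$.
So $\Phi_2$ has finite support.

The endomorphism $N$ of $\Phi_1$ factors as $\Phi_1 \twoheadrightarrow \Phi_2 \hookrightarrow \Phi_1$, and the first map is surjective on $\calH^0$.
Hence $\calH^0(\Phi_2) \rightarrow \calH^0(\Phi_1)$ is zero.
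The composition $\Phi_2 \hookrightarrow \Phi_1 \twoheadrightarrow \Phi_2$ is then zero as well.
Thus $\Phi_3 = 0$, which gives $K_3 = 0$ and $K_2 = \Phi_2$.
Finally $\calH^0(K_1) \rightarrow \calH^0(\Phi_1)$ is injective, because $\calH^{-1}(\Phi_2) = 0$.
So $\calH^0(K_2) \rightarrow \calH^0(K_1)$ is zero, and Lemma \ref{criterion} applies.
\end{proof}

\section{Global Construction}\label{Global}

\subsection{Denotations and Assumptions}

From now on $X \subset \PP^N$ is a projective variety of pure dimension $n$ with hyperplane class $L$.
By (H2), the groups $M_j^k = H^{k-n}(X;P_j)$ form a Lefschetz structure $M_j$ of type $j$.
The first of these is $M_0 = IH^*(X)$.
The extensions $K_j/K_{j+2}$ have connecting maps:
\begin{align*}
\partial: M_j^k \rightarrow M_{j+1}^{k+1},
\end{align*}
which are morphisms of Hodge structures commuting with $L$.
Let $B_j \subset Z_j \subset M_j$ be the image and kernel of $\partial$.
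The spectral sequence of the filtration $K_\bullet$ has no further differentials, for reasons of weight, so:
\begin{align}\label{graded}
Z_j^k/B_j^k = \Gr^W_{k-j}H^{k-n}(X;K).
\end{align}

\subsection{Smoothing Cohomology}

Fix the elliptic curve $E = \C/\Z[i]$.
The \bi{smoothing cohomology} of $X$ is:
\begin{align*}
HS^k(X) = \bigoplus_{j \geq 0} C_j^k \otimes \Sym^j H^1(E), \qquad \mbox{where } C_j = Z_j^\flat/(Z_j^\flat \cap B_j^\sharp).
\end{align*}
Letting $E$ degenerate to a nodal cubic, and passing to the weight graded limit, gives the variant:
\begin{align*}
HS^k_\infty(X) = \bigoplus_{j \geq 0} C_j^k \otimes \left(\Q \oplus \Q(-1) \oplus \cdots \oplus \Q(-j)\right).
\end{align*}
The dimensions of the spaces $\Gr_F^p$ are the same for both.
If $X$ is a rational homology manifold, then $K = P_0$ and $HS^*(X) = H^*(X)$.

\begin{thm}\label{package}
Let $X$ be any projective variety of pure dimension $n$.
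\begin{enumerate}[(i)]
\item $HS^k(X)$ is a pure Hodge structure of weight $k$, and $L^i: HS^{n-i}(X) \rightarrow HS^{n+i}(X)$ is bijective.
\item A choice of polarizations of the $P_j$ determines a perfect pairing of $HS^k(X)$ with $HS^{2n-k}(X)$ that satisfies the Hodge-Riemann relations.
\item If $Y$ is a general hyperplane section, then $HS^k(X) \cong HS^k(Y)$ for $k<n-1$, and $HS^{n-1}(X)$ is isomorphic to a summand of $HS^{n-1}(Y)$.
\item If $X$ and $X'$ have radical weights, a homeomorphism between them that respects the hyperplane classes induces an isomorphism of graded vector spaces $HS^*(X) \cong HS^*(X')$.
\end{enumerate}
\end{thm}
\begin{proof}
Identify $C_j$ with the orthogonal complement of $Z_j^\flat \cap B_j^\sharp$ in $Z_j^\flat$.
It is then a polarized Lefschetz structure of type $j$.
Its tensor product with a polarized Hodge structure of weight $j$ is a polarized Lefschetz structure of type $0$.
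This proves (i) and (ii).
Part (iv) follows from Lemma \ref{homeo}, since the vector space $C_j$ depends only on $K_\bullet$ and $L$.

For (iii), let $x \in \Prim^k M_j$.
Since $L^{n-k+1}\partial x = 0$, we have $\partial x = \partial'x + L\partial''x$, with $\partial'x$ and $\partial''x$ primitive of degrees $k+1$ and $k-1$.
By the definitions:
\begin{align}\label{primitive}
\Prim C_j = \im\left[\ker \partial' \cap \ker \partial'' \rightarrow \Prim M_j/(\im \partial' + \im \partial'')\right].
\end{align}
By (H1), the filtered sheaf $K$ of $Y$ is the restriction of that of $X$, shifted by one.
Artin vanishing on $X-Y$ shows that restriction $M_j^k(X) \rightarrow M_j^k(Y)$ is bijective for $k<n-1$, and that the Gysin map $M_j^k(Y) \rightarrow M_j^{k+2}(X)$ is bijective for $k>n-1$.
Both commute with $\partial$ and $L$, and their composition is $L$.

Therefore restriction identifies the primitive parts in degrees below $n-1$, and kills $\Prim^n M_j(X)$.
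In degree $n-1$, the primitive part for $Y$ is the direct sum of that for $X$ and the kernel of the Gysin map.
That kernel is killed by $\partial$.
So the right side of \eqref{primitive} is the same for $X$ and $Y$ in degrees below $n-1$.
In degree $n-1$, passing to $Y$ adds the Gysin kernel, drops the condition $\partial'x = 0$, and drops the subspace $\im \partial''$.
Hence $\Prim^{n-1}C_j(X)$ is a subquotient, and so a summand, of $\Prim^{n-1}C_j(Y)$.
\end{proof}

\subsection{Comparison with Intersection Spaces}

We write $HI^*(X)$ for the reduced cohomology of the middle perversity intersection space of \cite{Ba}, or the cohomology of its algebraic version in \cite{Ge}.

\begin{prop}\label{compare}
Suppose $n \geq 2$ and the singularities of $X$ are isolated weighted homogeneous complete intersections.
Then $\dim HS^k(X) = \dim HI^k(X)$ for $1<k<2n-1$.
\end{prop}
\begin{proof}
Let $U$ be the complement of open conical neighborhoods of the singular points.
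We have $K = \Q_X[n]$.
The sheaf $K_1$ has finite support, so it is semisimple, and $K_2 = 0$ by Proposition \ref{conical}.
Thus $M_1$ is $H^{n-1}(\partial U)$, placed in degree $n$.
The only component of $\partial$ is the restriction from $IH^{n-1}(X) = H^{n-1}(U)$ to $H^{n-1}(\partial U)$.
Let $c$ be the dimension of its cokernel.

Since $Z_0$ contains all classes of degree $\leq n-2$, it agrees with $Z_0^\flat$ in degrees $\leq n$.
All of $M_1$ is primitive, so $\dim C_1 = c$.
Hence $HS^k(X) = H^k(X)$ for $k<n$, and:
\begin{align*}
\dim HS^n(X) = \dim IH^n(X) + 2c.
\end{align*}

The intersection space is the cone on a map to $U$ from a truncation of $\partial U$, which keeps the homology in degrees below $n$.
Its long exact sequence gives $HI^k(X) = H^k(U,\partial U) = H^k(X)$ for $1<k<n$, and $\dim HI^n(X) = c + b_n(U)$.
The map $H^n(U) \rightarrow H^n(\partial U)$ has kernel $IH^n(X)$, and has rank $c$ by Lefschetz duality.
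So the two theories also agree in degree $n$.
Duality gives the remaining degrees.
\end{proof}

\section{Stability under Smoothing}\label{Stability}

\subsection{Denotations and Assumptions}

In this section $S$ is a smooth connected variety of dimension $m \geq 1$, and $\calX \subset \PP^N \times S$ is a closed subvariety that is a \textit{rational homology manifold}.
We assume $\pi: \calX \rightarrow S$ is flat, with general fiber smooth of pure dimension $n$.
Let $X$ be the reduced fiber over a point $0$.
It is cut out by $m$ equations.
Restriction to the zero set of one function lowers perverse degrees by at most one, so $\Q_X[n]$ is perverse and equals $K$.

Choose a pointed smooth curve mapping to $(S,0)$, with smooth fibers over its general point.
If $m=1$, take $S$ itself.
For the limit cohomology along this curve we set:
\begin{align*}
I_j^k = \Gr^W_{k-j}\left(H^k_{\lim}\right)^T.
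\end{align*}
Hard Lefschetz for $X_t$ makes $I_j$ a Lefschetz structure of type $j$.
Since the weight filtration is the monodromy filtration, we have:
\begin{align}\label{jordan}
\Gr^W H^k_{\lim,1} \cong \bigoplus_{j \geq 0} I_j^k \otimes \left(\Q \oplus \Q(-1) \oplus \cdots \oplus \Q(-j)\right).
\end{align}
Specialization $sp: H^k(X) \rightarrow (H^k_{\lim})^T$ is a morphism of mixed Hodge structures commuting with $L$.
By \eqref{graded} it induces maps $Z_j/B_j \rightarrow I_j$.

\subsection{A Direct Summand}

\begin{lem}\label{filtration}
There is a finite $L$-stable filtration $H^*(X) = G^0 \supset G^1 \supset \cdots$ such that $G^c/G^{c+1}$ satisfies hard Lefschetz about the degree $n+c$, and $\ker sp \subset G^1$.
If $m=1$, then $G^2 = 0$ and $G^0/G^1 \cong (H^*_{\lim})^T$.
\end{lem}
\begin{proof}
Let $A = R\pi_*\Q_\calX[n+m]$ and $A^i = {}^p\calH^i(A)$, so that $H^k(X) = \calH^{k-n-m}(A)_0$.
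In degree $k$, let $G^c$ be the part coming from ${}^p\tau_{\leq k-n-c}A$.
This filtration is preserved by $L$.
By (H3), its graded pieces are:
\begin{align*}
(G^c/G^{c+1})^k = \calH^{c-m}(A^{k-n-c})_0.
\end{align*}
They vanish unless $0 \leq c \leq m$, and relative hard Lefschetz gives the stated symmetry.

The sheaf $\calH^{-m}$ of a perverse sheaf on $S$ has no sections supported on a nowhere dense subvariety.
Moreover $\calH^{-m}(A^{k-n})$ is a local system on the locus over which $\pi$ is smooth, and this locus meets a small ball around $0$ in a connected set.
So its stalk at $0$ injects into its stalk at $t$, which proves $\ker sp \subset G^1$.
If $m=1$, then $A^{k-n}$ is the sum of an intermediate extension and a sheaf with finite support, so $\calH^{-1}(A^{k-n})_0$ is the space of monodromy invariants.
\end{proof}

\begin{thm}\label{summand}
Each $C_j$ is isomorphic to a direct summand of $I_j$.
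Consequently $HS^*_\infty(X)$ is isomorphic to a direct summand of $\Gr^W H^*_{\lim}$, compatibly with $L$, and:
\begin{align*}
h^{p,q}(HS^*(X)) \leq h^{p,q}(X_t).
\end{align*}
\end{thm}
\begin{proof}
Let $k \leq n$.
For $c \geq 1$ the map $L^{n-k+1}$ is injective on $(G^c/G^{c+1})^k$.
By Lemma \ref{filtration} it is injective on the degree $k$ part of $\ker sp$.
As $\Gr^W$ is exact, it is also injective on the kernel of $Z_j^k/B_j^k \rightarrow I_j^k$.

Let $R$ be the kernel of $Z_j^\flat \rightarrow I_j$.
It is a Lefschetz substructure.
A primitive class $x \in R^k$ is killed by $L^{n-k+1}$, so $x \in B_j$ by the previous paragraph.
Hence $R \subset B_j \subset B_j^\sharp$.
This makes $C_j$ a quotient of $Z_j^\flat/R \subset I_j$, and therefore a summand of $I_j$.
The rest follows from \eqref{jordan} and the equality $\dim \Gr_F^p H^{p+q}_{\lim} = h^{p,q}(X_t)$.
\end{proof}

\begin{ex}
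The universal family of complete intersections of given degrees in $\PP^N$ has smooth total space.
So Theorem \ref{summand} applies to every complete intersection, whatever its singularities, and to every smoothing obtained by varying its equations. $\sslash$
\end{ex}

\subsection{Small Smoothings}

We call a smoothing \bi{small} if its total space is a rational homology manifold and $T$ is unipotent on $H^*(X_t)$.
The second condition holds whenever the monodromy of every Milnor fiber is unipotent.
So the degenerations with trivial local monodromy of \cite{BM} are small, as are all semistable degenerations.

\begin{thm}\label{stable}
Suppose $m=1$.
Then $C_j \cong I_j$ for all $j$, so that:
\begin{align*}
HS^k_\infty(X) \cong \Gr^W H^k_{\lim,1}.
\end{align*}
In particular $HS^*(X)$ has the Betti and Hodge numbers of every small smoothing of $X \subset \PP^N$.
Moreover $Z_j/B_j \cong I_j$ for $j \geq 1$.
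\end{thm}
\begin{proof}
We use the notation of Lemma \ref{harmonic}.
Since $K = \ker N$ and $\Gr^W$ is exact, $M_j$ is the kernel of $N$ on $V_{-j}$, and $\partial$ is the restriction of $d$.
We put $M_{-1} = 0$, which is the kernel of $N$ on $V_1$.
As $\square$ commutes with $\mathfrak{g}$, we have a decomposition of Lefschetz structures:
\begin{align*}
M_j = \Har_j \oplus \calA_j, \qquad \Har_j = \Har \cap M_j, \qquad \calA_j = \calA \cap M_j.
\end{align*}
The isomorphism from $\Har$ to the cohomology of $d$ commutes with $L$ and $N$, so $\Har_j \cong I_j$.
Also $\Har_j \subset Z_j^\flat$ and $B_j^\sharp \subset \calA_j$.
Thus $Z_j^\flat = \Har_j \oplus R$ with $R = Z_j^\flat \cap \calA_j$.
To prove $C_j \cong I_j$ it is enough to show $R \subset B_j$.

Let $x \in R$.
Both $x$ and $\Lambda x$ are killed by $d$, and $Nx = 0$.
Since $[N,d'] = [\Lambda,d]$, we find:
\begin{align*}
Nd'x = [\Lambda,d]x = 0.
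\end{align*}
So $d'x \in M_{j-1}$, and $\square x = dd'x$ lies in $B_j$.
Now $\square$ preserves $R$, because it commutes with $d$ and $\mathfrak{g}$, and it is injective on $\calA$.
Therefore $R = \square R \subset B_j$.
The statements about $HS^*$ follow from \eqref{jordan}.

For the last assertion, let $j \geq 1$ and $x \in Z_j \cap \calA_j$.
We must show $x \in B_j$.
Write $x = dy$ with $y \in \calA \cap V_{1-j}$.
Then $Ny$ is a closed element of $\calA$, so $Ny = dz$ with $z \in V_{-j}$.
Because $-j<0$, we can write $z = Nz'$.
Then $y - dz'$ lies in $M_{j-1}$ and has differential $x$.
\end{proof}

\subsection{Topological Invariance}

\begin{cor}\label{formula}
If $m=1$, then:
\begin{align*}
\dim H^k_{\lim,1} = \sum_{a \geq 0} \left(b_{k-2a}(X) - b_{2n+2-k+2a}(X)\right) + \sum_{j \geq 1} \dim W_{k-j}H^k(X).
\end{align*}
\end{cor}
\begin{proof}
Let $i_k = \dim (H^k_{\lim})^T$ and $g_k = \dim (G^1)^k$.
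Lemma \ref{filtration} gives $b_k(X) = i_k + g_k$, with $i_k = i_{2n-k}$ and $g_k = g_{2n+2-k}$.
Hence $b_k(X) - b_{2n+2-k}(X) = i_k - i_{k-2}$, and the first sum equals $i_k = \sum_j \dim I_j^k$.
By \eqref{graded} and the last assertion of Theorem \ref{stable}, the second sum equals $\sum_j j \dim I_j^k$.
Now use \eqref{jordan}.
\end{proof}

\begin{thm}\label{topological}
Let $X$ and $X'$ be homeomorphic equidimensional projective varieties, with smoothings whose total spaces are rational homology manifolds.
Suppose each of the two satisfies one of the following:
\begin{enumerate}[(a)]
\item it is locally weighted homogeneous;
\item its singular set has dimension at most one, and the monodromy of each Milnor fiber is semisimple for the eigenvalue $1$.
\end{enumerate}
Then $\dim H^k_{\lim,1}$ is the same for the two smoothings.
If both are small, then $b_k(X_t) = b_k(X'_t)$ for all $k$.
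\end{thm}
\begin{proof}
The group $H^{k-n}(X;K_j)$ has weights $\leq k-j$, and $H^{k-n}(X;K/K_j)$ has weights $>k-j$.
By Propositions \ref{conical} and \ref{curve}, it follows that:
\begin{align*}
W_{k-j}H^k(X) = \im\left[H^{k-n}(X;\rad^j \Q_X[n]) \rightarrow H^k(X)\right],
\end{align*}
and likewise for $X'$.
By Lemma \ref{homeo} the homeomorphism preserves these subspaces.
So every term in Corollary \ref{formula} is the same for $X$ and $X'$.
\end{proof}

\textit{Remark.}
The homeomorphism need not respect stratifications, orientations or ample classes.
Case (b) covers all surfaces and all normal threefolds under the trivial monodromy hypothesis of \cite{BM}.
We do not know whether that hypothesis alone suffices when the singular set has larger dimension.

\section{A Worked out Example}\label{Example}

\subsection{Denotations and Assumptions}

Consider the $\PP^2$-bundle over $\PP^1$ with homogeneous coordinates $p_0,p_1$ of class $F$ on the base, and fiber coordinates $a_0,a_1$ of class $A$ and $w$ of class $A+F$.
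For $t \in \C$, let $Q_t$ be the surface:
\begin{align*}
p_0a_1 - p_1a_0 = tw.
\end{align*}
These surfaces form a smooth family.
We record that:
\begin{enumerate}[-]
\item for $t \neq 0$, the coordinates $(p,a)$ identify $Q_t$ with $\PP^1 \times \PP^1$.
\item on $Q_0$ we have $a_i = p_iu$ for a section $u$ of class $A-F$.
\item $Q_0$ is the Hirzebruch surface $\mathbb{F}_2$, with negative section $\sigma = \{u=0\}$.
\item on every $Q_t$ we have $A^2 = F^2 = 0$ and $AF = 1$, and the canonical class is $-2A-2F$.
\item on every $Q_t$ the class $A+F$ is globally generated and $A+3F$ is very ample.
\end{enumerate}

\subsection{Two Smoothings of a Curve}

Put $v = p_0p_1w + (p_0^4+p_1^4)u$ on $Q_0$.
Its restriction to $\sigma$ has two simple zeros.
We define two families of sections of class $3A+F$:
\begin{align*}
\varphi_t &= wa_0a_1 + p_0a_0^3 + p_1a_1^3 \quad \mbox{on } Q_t,\\
\varphi'_t &= u(uv+tw^2) \quad \mbox{on } Q_0.
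\end{align*}
Both equal $u^2v$ at $t=0$.

\begin{clm}\label{curves}
For general $t$, the zero scheme of $\varphi_t$ is a smooth rational curve.
That of $\varphi'_t$ is the disjoint union of a smooth rational curve and a smooth elliptic curve.
\end{clm}
\begin{proof}
For $t \neq 0$ we have:
\begin{align*}
t\varphi_t = p_0a_0(a_1^2+ta_0^2) + p_1a_1(ta_1^2-a_0^2).
\end{align*}
The two cubics are coprime when $t^2 \neq -1$, and the zero scheme is then the graph of a map from the $a$-line to the $p$-line.

The second factor of $\varphi'_t$ is $tw^2 + p_0p_1uw + (p_0^4+p_1^4)u^2$.
For $t \neq 0$ its zero scheme misses $\sigma$, and is a double cover of the $p$-line with discriminant $p_0^2p_1^2 - 4t(p_0^4+p_1^4)$.
This has four distinct roots when $64t^2 \neq 1$.
\end{proof}

\subsection{The Calabi-Yau Threefold}

Let $D_t = Q_t \times \PP^1$, and let $H$ be the class of a point on the new factor.
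We set:
\begin{align*}
\alpha = 2A+2F+2H, \qquad \beta = A+3F+4H, \qquad \delta = \alpha - (3A+F).
\end{align*}
On each $D_t$ the class $\alpha$ is anticanonical and globally generated, and $\beta$ is very ample.
Neither has higher cohomology, since $D_t$ is toric.
Let $\PP_t \rightarrow D_t$ be the $\PP^1$-bundle with fiber coordinates $x,y$ whose classes satisfy $[x]-[y] = \delta$.
Take a nonzero section $\varphi$ of class $3A+F$ on $Q_t$, and sections $g$ and $h$ of classes $\alpha$ and $\beta$.
They define an anticanonical divisor:
\begin{align*}
X(\varphi,g,h) = \{\varphi x^2 + gxy + hy^2 = 0\} \subset \PP_t.
\end{align*}

\begin{clm}\label{smoothmember}
Suppose $\Gamma = \{\varphi = 0\}$ is smooth and $(g,h)$ is general.
Then $X(\varphi,g,h)$ is a smooth simply connected Calabi-Yau threefold with $h^{1,1} = 3+b_0(\Gamma)$ and $h^{2,1} = 63+b_0(\Gamma)$.
\end{clm}
\begin{proof}
Write $Y$ for the threefold, $\PP^\circ = \{y \neq 0\}$, and $Y^\circ = Y \cap \PP^\circ$.
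Consider the linear system spanned by $\varphi x^2$ and all the sections $gxy$ and $hy^2$.
It defines an injective morphism on $\PP^\circ$: the sections $hy^2$ determine the point of $D_t$, and the sections $gxy$ then determine $x/y$.
So $Y^\circ$ is smooth by Bertini's theorem.
Along $y=0$ the differential of the equation is $d\varphi + g\,dy$, which does not vanish.
Thus $Y$ is smooth.

For a morphism with finite fibers from a smooth connected fourfold to projective space, the inclusion of the preimage of a general hyperplane is $3$-connected \cite[II.1.2]{GM2}.
Since $\PP^\circ$ is a line bundle over $D_t$, we see that $Y^\circ$ is connected and simply connected, and that $H^2(Y^\circ) \cong H^2(D_t) \cong \Q^3$.
The complement $Y - Y^\circ$ is the smooth divisor $\Gamma \times \PP^1$.
So $Y$ is simply connected, and the Gysin sequence reads:
\begin{align*}
0 \rightarrow H^0(\Gamma) \rightarrow H^2(Y) \rightarrow H^2(Y^\circ) \rightarrow 0.
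\end{align*}
The last map is surjective because its target comes from $D_t$.
As $h^{0,2} = h^{0,1} = 0$, this gives $h^{1,1}$.

The Euler characteristic of $Y$ is the Chern number $c_1c_3 - c_1^2c_2$ of $\PP_t$.
With $e = [x]+[y]$ we have $c(\PP_t) = c(D_t)(1+e)$ and $e^2 = \delta^2$, and $e$ has degree two on the fibers.
Therefore:
\begin{align*}
\chi(Y) = 2\left(c_3(D_t) - \alpha c_2(D_t) - \alpha^3 - \alpha\delta^2\right) = 2(8-24-48+4) = -120,
\end{align*}
and $h^{2,1} = h^{1,1}+60$.
\end{proof}

\begin{clm}\label{singularmember}
For general $(g_0,h_0)$ on $D_0$, the threefold $X = X(u^2v,g_0,h_0)$ is singular along two disjoint smooth rational curves and nowhere else.
Its singular germs are $yz = u^2$ and $yz = u^2v$, in coordinates $(y,z,u,v)$ on $\C^4$.
\end{clm}
\begin{proof}
As before, the singular points lie in $y=0$, where they are given by $u = g_0 = 0$.
The class $\alpha$ restricts to $2H$ on $\sigma \times \PP^1$.
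So $g_0$ cuts out two reduced copies of $\sigma$ there.
Near them we put $x=1$ and take $z = -g_0-h_0y$ as a coordinate, and the equation becomes $yz = u^2v$.
At each point $v$ is either a unit or a coordinate along $\sigma$.
\end{proof}

These singularities are toric and Gorenstein, hence canonical.
Adjunction gives $\omega_X \cong \mathcal{O}_X$, and $H^1(\mathcal{O}_X) = 0$ because $X$ is anticanonical in a toric fourfold.
So $X$ is a Calabi-Yau threefold.

\begin{thm}\label{CY}
The threefold $X$ has two smoothings by simply connected Calabi-Yau threefolds, one with $(h^{1,1},h^{2,1}) = (4,64)$ and one with $(h^{1,1},h^{2,1}) = (5,65)$.
Hence no invariant of projective threefolds with hypersurface singularities equals $b_2$, or $b_3$, of every smoothing.
\end{thm}
\begin{proof}
Fix a general $t_1$ and a general pair $(g_1,h_1)$ on $D_{t_1}$.
Since $\alpha$ and $\beta$ have no higher cohomology on any $D_t$, their sections form vector bundles over the $t$-line.
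So there is an algebraic family $(g_t,h_t)$ with the chosen values at $0$ and $t_1$.
The threefolds $X(\varphi_t,g_t,h_t)$ form a flat projective family with fiber $X$ over $0$.
The fiber over $t_1$ is smooth, hence so are all but finitely many.
By Claims \ref{curves} and \ref{smoothmember} their Hodge numbers are $(4,64)$.
The same construction with $\varphi'_t$, in the constant family $\PP_0$, gives $(5,65)$.
\end{proof}

\textit{Remark.}
Near $X$, both total spaces are smooth except for threefold ordinary double points transverse to the two curves.
Indeed $\varphi_t$ has leading term $wa_0a_1$ along $\sigma$, and $\varphi'_t$ is a product of two local coordinates.
An ample class of $\PP_0$ extends to both families, and a finite base change makes both monodromies unipotent.
So the condition on the total space cannot be dropped from Theorem \ref{stable}, for $HS^*$ or for any other theory.

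\section{Hodge Numbers Determined by the Singular Fiber}\label{Numbers}

\subsection{Denotations and Assumptions}

For a smooth projective variety $Y$ we write $h_Y = \sum h^{p,q}s_1^ps_2^q$ and $\chi^p = \sum_q (-1)^qh^{p,q}$.
Let $\mathfrak{H}_n$ be the space of rational polynomials satisfying:
\begin{align*}
h(s_1,s_2) = h(s_2,s_1) = (s_1s_2)^nh(s_1^{-1},s_2^{-1}).
\end{align*}
It is zero for $n<0$, and is otherwise spanned by the $h_Y$ with $\dim Y = n$ \cite{KS}.
A linear combination of Hodge numbers means a linear form on $\mathfrak{H}_n$.

A local complete intersection $X$ is \bi{$k$-Du Bois} if the map from $\Omega^p_X$ to the $p$th graded piece of the Du Bois complex is a quasi-isomorphism for $p \leq k$.
In that case every smoothing satisfies $h^{p,q}(X_t) = h^q(X,\Omega_X^p)$ for $p \leq k$, by \cite{DB} for $k=0$ and \cite[Theorem 1.2]{FL} in general.
We say that $X$ has \bi{transverse nodes of dimension $e$} if each singular germ is the product of a smooth germ and an $e$-dimensional ordinary double point.
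For $e = 2k+1$ the minimal exponent is $k+1$, so $X$ is $k$-Du Bois \cite[Theorem 1.1]{MOPW}.

\subsection{The Classification}

\begin{thm}\label{classify}
Fix $n \geq 1$ and $k \geq 0$.
For a linear combination $\lambda$ of the Hodge numbers of $n$-folds, the following are equivalent:
\begin{enumerate}[(i)]
\item $\lambda$ agrees on any two smoothings of any projective $k$-Du Bois local complete intersection of dimension $n$.
\item $\lambda$ agrees on any two smoothings of any projective $n$-fold with transverse nodes of dimension $2k+1$.
\item $\lambda$ is a linear combination of the numbers $\chi^0,\ldots,\chi^n$ and the $h^{p,q}$ with $p \leq k$.
\end{enumerate}
\end{thm}
\begin{proof}
We have seen that (i) implies (ii).
A smoothing of a local complete intersection has a relative virtual cotangent bundle, whose restriction to $X$ depends only on $X$.
The Euler characteristics of its exterior powers are constant in the family, so $X$ determines each $\chi^p(X_t)$.
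With the results just quoted, this shows that (iii) implies (i).

Assume (ii), and put $r = k+1$.
A polynomial in $\mathfrak{H}_n$ is killed by all the forms listed in (iii) exactly when it is divisible by $1+s_2$ and by $s_1^r$.
By symmetry, their common kernel is:
\begin{align*}
(s_1s_2)^r(1+s_1)(1+s_2)\,\mathfrak{H}_{n-2r-1}.
\end{align*}
We must show that $\lambda$ vanishes on this space.

Let $Y$ be a smooth projective variety of dimension $n-2r-1$.
Let $z_1,\ldots,z_r$ be independent linear forms on $\PP^r$, with class $H$.
Over $Q_t \times Y \times \PP^r$, take the $\PP^r$-bundle with fiber coordinates $y_0,\ldots,y_r$ satisfying $[y_0]+3A+F = [y_i]+H$ for $i \geq 1$.
In it consider the $n$-fold:
\begin{align*}
X_t = \{t\varphi_ty_0 + z_1y_1 + \cdots + z_ry_r = 0\}.
\end{align*}
Define $X'_t$ in the same way from $Q_0$ and $\varphi'_t$.
Both families are flat, with the same special fiber $\{\sum z_iy_i = 0\}$, which has transverse nodes of dimension $2r-1 = 2k+1$.

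For general $t$, Claim \ref{curves} shows that $(\varphi_t,z_1,\ldots,z_r)$ vanishes transversally, along $\Gamma \times Y$ with $\Gamma = \{\varphi_t = 0\}$.
So $X_t$ is smooth.
It is a $\PP^r$-bundle over $\Gamma \times Y$, and a $\PP^{r-1}$-bundle over the rest of the base.
Additivity of the Hodge-Deligne polynomial gives:
\begin{align*}
h_{X_t} = h_{Q_t}h_Yh_{\PP^r}h_{\PP^{r-1}} + (s_1s_2)^rh_\Gamma h_Y.
\end{align*}
The same holds for $X'_t$, where the curve has an additional elliptic component.
Since $h_{Q_t} = h_{Q_0}$, we obtain:
\begin{align*}
h_{X'_t} - h_{X_t} = (s_1s_2)^r(1+s_1)(1+s_2)h_Y.
\end{align*}
By (ii), $\lambda$ kills these differences, and they span the common kernel.
\end{proof}

\begin{thebibliography}{MOPW}

\bibitem[AF]{AF} M. Agust\'in and J. Fern\'andez de Bobadilla, \textit{Intersection space constructible complexes}, arXiv:1804.06185.

\bibitem[Ar]{Ar} M. Artin, \textit{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

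\bibitem[Ba]{Ba} M. Banagl, \textit{Intersection Spaces, Spatial Homology Truncation, and String Theory}, Lecture Notes in Math. 1997, Springer, 2010.

\bibitem[BBM]{BBM} M. Banagl, N. Budur and L. Maxim, \textit{Intersection spaces, perverse sheaves and type IIB string theory}, Adv. Theor. Math. Phys. 18 (2014).

\bibitem[BM]{BM} M. Banagl and L. Maxim, \textit{Deformation of singularities and the homology of intersection spaces}, J. Topol. Anal. 4 (2012).

\bibitem[BB]{BB} A. Beilinson and J. Bernstein, \textit{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[DB]{DB} P. Du Bois, \textit{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).

\bibitem[FL]{FL} R. Friedman and R. Laza, \textit{Higher Du Bois and higher rational singularities}, Duke Math. J. 173 (2024); arXiv:2205.04729.

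\bibitem[Ge]{Ge} C. Geske, \textit{Algebraic intersection spaces}, arXiv:1802.03871.

\bibitem[GM1]{GM1} M. Goresky and R. MacPherson, \textit{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem[GM2]{GM2} M. Goresky and R. MacPherson, \textit{Stratified Morse Theory}, Springer, 1988.

\bibitem[Gr]{Gr} M. Gross, \textit{The deformation space of Calabi-Yau $n$-folds with canonical singularities can be obstructed}, arXiv:alg-geom/9402014.

\bibitem[GN]{GN} F. Guill\'en and V. Navarro Aznar, \textit{Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. 61 (1990).

\bibitem[He]{He} B. Hepler, \textit{The weight filtration on the constant sheaf on a parameterized space}, arXiv:1811.04328.

\bibitem[KL]{KL} M. Kerr and R. Laza, \textit{Hodge theory of degenerations, (I): consequences of the decomposition theorem}, with an appendix by M. Saito, arXiv:1901.01896.

\bibitem[KS]{KS} D. Kotschick and S. Schreieder, \textit{The Hodge ring of K\"ahler manifolds}, Compos. Math. 149 (2013).

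\bibitem[Mc]{Mc} C. McCrory, \textit{On the topology of Deligne's weight filtration}, Proc. Sympos. Pure Math. 40, Part 2 (1983).

\bibitem[MOPW]{MOPW} M. Musta\c{t}\u{a}, S. Olano, M. Popa and J. Witaszek, \textit{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. 172 (2023).

\bibitem[Pi]{Pi} H. Pinkham, \textit{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[Sa1]{Sa1} M. Saito, \textit{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[Sa2]{Sa2} M. Saito, \textit{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Sp]{Sp} T. A. Springer, \textit{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo 31 (1984).

\bibitem[SS]{SS} J. Steenbrink and J. Stevens, \textit{Topological invariance of the weight filtration}, Indag. Math. 46 (1984).

\bibitem[We]{We} A. Weber, \textit{Pure homology of algebraic varieties}, Topology 43 (2004).

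\end{thebibliography}

\end{document}
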